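# The converse to the soul theorem in high rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every real vector bundle of sufficiently large rank over a product of copies of $S^4$ and $\mathbb{CP}^2$ admits a complete metric of nonnegative sectional curvature. The same holds for complex bundles over flag manifolds, Bott manifolds, and many iterated bundles built from cohomogeneity-one actions. The rank required depends only on the base. The proof solves a form of Waring's problem in equivariant K-theory, with Adams operations in place of powers. We also determine which equal-rank homogeneous spaces of simple groups have all complex bundles of large rank homogeneous, and show that the converse to the soul theorem fails for simply-connected orbifolds.

---

By the soul theorem, a complete open manifold of nonnegative sectional curvature is diffeomorphic to a vector bundle over a closed one. Cheeger and Gromoll [CG] asked which bundles occur. There are obstructions when the fundamental group is infinite [OW, BK], and none is known over a simply-connected manifold.

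Positive answers have been of two kinds. In low dimensions one can compare an explicit construction with a classification of bundles. In this way Grove and Ziller obtained all bundles over $S^4$ and many over other 4-manifolds [GZ1, GZ2]; see also [Sh]. In high dimensions the answers are *stable*: for each bundle $E$ there is some $k$, depending on $E$, such that $E\times\mathbb R^k$ has nonnegative curvature. Such theorems are due to Rigas for spheres [R], to González-Álvaro and Zibrowius for many homogeneous spaces [Go, GoZ], and to Amann, González-Álvaro and Zibrowius for certain cohomogeneity-one manifolds [AGZ]. The last rests on Carlson's computation of the equivariant K-theory of these manifolds [C].

A stable theorem can say very little about a fixed rank. Over $S^4\times S^4$, for instance, every bundle is stably homogeneous, yet only finitely many bundles of each rank are homogeneous. Our main result answers the original, unstable question in all but finitely many ranks.

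**Theorem 0.1.** *For each of the following manifolds $M$ there is an integer $N$, depending only on $M$, with the stated property.*

(a) *If $M$ is a product of copies of $S^4$ and $\mathbb{CP}^2$, then every real vector bundle of rank at least $N$ over $M$ admits a complete metric of nonnegative sectional curvature.*

(b) *If $M$ is a product of copies of $S^4$, $\mathbb{CP}^2$, $\mathbb{CP}^3$, full flag manifolds $G/T$, and Bott manifolds, then every complex vector bundle of rank at least $N$ over $M$ admits such a metric.*

Both parts extend to iterated bundles (Theorem 3.4). For the manifolds in (a), nonnegative curvature thus becomes a matter of homotopy type.

**Corollary 0.2.** *Let $M$ be as in Theorem 0.1(a), and let $n$ be sufficiently large.*

(a) *If a compact smooth $n$-manifold is homotopy equivalent to $M$ and has simply-connected boundary, its interior admits a complete metric of nonnegative curvature.*

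(b) *If $n$ is odd, every closed smooth manifold homotopy equivalent to $M\times S^n$ is homeomorphic to a manifold of nonnegative curvature.*

The metrics come from group actions, and what is new is a bound on the rank needed to lift an action. Call a compact Lie group *toral* if its identity component is a torus, and call an action *toral* if its isotropy groups are. Throughout, cohomogeneity one means that the orbit space is a closed interval.

**Theorem 0.3.** *Let a compact, connected Lie group $G$ act torally on a closed, connected manifold $M$, transitively or with cohomogeneity one. There is an integer $N$ such that every real or complex bundle of rank at least $N$ whose class lies in the image of $KO_G(M)\to KO(M)$ or $K_G(M)\to K(M)$, respectively, admits a $G$-equivariant structure. Every such bundle admits a complete metric of nonnegative curvature.*

The prototype is Grove and Ziller's argument over $S^4$, where the Pontrjagin number is a multiple of a difference of two squares, one from each singular orbit. In general we need higher powers, and Adams operations supply them. The difficulty is that $\psi^kE$ is only a virtual bundle. We show that for a toral action it can be made an honest bundle, of rank bounded independently of $k$, by adding a suitable *virtual* representation of $G$. Waring-type arguments have been used before to bound ranks of equivariant bundles, by Szabó [Sz], in the different setting of finite groups acting on tori.

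The toral hypothesis cannot be dropped.

**Theorem 0.4.** *Let $G$ be compact, simple and simply-connected, and $H$ a proper, closed, connected subgroup of full rank. All complex bundles of sufficiently large rank over $G/H$ are homogeneous if and only if $H$ is a torus.*

In particular, Theorem 0.1 cannot be obtained from the transitive actions on $S^4$ and $\mathbb{CP}^2$. It is their cohomogeneity-one actions which are toral.

We do not settle the question of Cheeger and Gromoll in general. Our results say nothing about small ranks, or about bases such as $S^8$ and $\mathbb{CP}^4$, and we find no counterexample over a simply-connected manifold. Equivariant K-theory does, however, turn the classical obstruction into one for simply-connected orbifolds.

**Theorem 0.5.** *There are a closed, nonnegatively curved 14-orbifold with trivial orbifold fundamental group and a vector orbibundle $E$ over it such that no $E\times\mathbb R^k$ admits a complete orbifold metric of nonnegative curvature.*

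Section 1 contains the arithmetic. Section 2 contains the representation theory and the proof of Theorem 0.3. In Section 3 we pass to iterated bundles and derive Theorem 0.1 and Corollary 0.2, and in Section 4 we prove Theorems 0.4 and 0.5.

## 1. Waring's problem in K-theory

Let $X$ be a connected finite complex. We write $\tilde x=x-\operatorname{rk}x$ for the reduction of a K-theory class, $\rho$ for realification, and $c$ for complexification. Recall that $\rho c=2$, and that stably isomorphic bundles of equal rank greater than $\dim X$ are isomorphic.

**Definition 1.1.** Let $\mathcal C$ be a class of complex bundles over $X$ which contains the trivial bundles and is closed under direct sums. For $x\in\widetilde K(X)$, let $|x|\in\mathbb N\cup\{\infty\}$ be the least rank of a bundle $E\in\mathcal C$ with $\widetilde E=x$. We use the same notation for real bundles and $\widetilde{KO}(X)$.

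Evidently $|x+y|\le |x|+|y|$. If $|\cdot|\le N$ on a subgroup $A$, and $N>\dim X$, then every bundle of rank at least $N$ with reduced class in $A$ is isomorphic to a member of $\mathcal C$.

**Lemma 1.2.** *Let $A\le\widetilde K(X)$ be a subgroup closed under the Adams operations, and suppose $\sup_{k\ge1}|\psi^kx|<\infty$ for each $x\in A$. Then $|\cdot|$ is bounded on $A$.*

*Proof.* By the Chern character, $\widetilde K(X)\otimes\mathbb Q$ is a direct sum of subspaces, indexed by $j\geq1$, on which $\psi^k$ acts as $k^j$. The subspace $A\otimes\mathbb Q$ is $\psi^2$-invariant, so it has a basis $y_1,\dots,y_s\in A$ with each $y_i$ rationally in one summand. The $y_i$ generate a subgroup of finite index in $A$, and $|\cdot|$ is finite on $A$. It therefore suffices to bound $|my|$ for $m\in\mathbb Z$, where $y$ is one of the $y_i$, lying in the $j$th summand.

The $(j-1)$st finite difference of the polynomial $k^j$ is $j!\,k+\text{const}$. Hence every integer $m$ is a sum of at most $2^{j-1}+j!$ terms $\pm k^j$ with $k\ge1$; this is the classical "easier Waring problem." Since $\psi^ky-k^jy$ is torsion, $my$ is the sum of at most $2^{j-1}+j!$ elements $\psi^k(\pm y)$ and one torsion element of $A$. The former have bounded $|\cdot|$ by hypothesis, and there are only finitely many of the latter. ∎

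**Lemma 1.3.**

(a) *Suppose $\mathcal C$ is also closed under tensor products, and put $\|x\|=\max\{|x|,|-x|\}$. If $\|x\|$ and $\|y\|$ are finite, then $\|xy\|\le3\|x\|\,\|y\|$.*

(b) *Let $B\le\widetilde{KO}(X)$ be generated by elements on which $|\cdot|$ is finite. If $|\cdot|$ is bounded on a subgroup $B_0\le B$ of finite index, it is bounded on $B$.*

*Proof.* (a) Represent $x,-x$ by $E,E'\in\mathcal C$ of rank $n=\|x\|$, and $y,-y$ by $F,F'\in\mathcal C$ of rank $m=\|y\|$. The reduced class of $E\otimes F$ is $xy+mx+ny$. So $(E\otimes F)\oplus mE'\oplus nF'$ represents $xy$ and has rank $3nm$. Replacing $x$ by $-x$ treats $-xy$.

(b) The elements of $B$ on which $|\cdot|$ is finite form a submonoid. Its image in the finite group $B/B_0$ is a subgroup containing a generating set, so it is everything. Choose one such element in each coset and use subadditivity. ∎

## 2. Lifting toral actions

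Fix a compact, connected Lie group $G$ with maximal torus $T$ and Weyl group $W$. We identify the representation ring $RG$ with $(RT)^W$, and virtual representations with their characters. Call $v\in RG$ *positive* if its restriction to $T$ is an honest representation. A positive element is usually not an honest representation of $G$. For example, the sum
$$m_\lambda=\sum_{w\in W}w\lambda$$
is positive, of dimension $|W|$, for every character $\lambda$ of $T$.

### 2.1. Representations of toral subgroups

On a disconnected toral subgroup, a positive element can still have constituents of negative multiplicity. We remove them by killing its character on the other components.

**Lemma 2.1.** *Let $K_1,\dots,K_r$ be closed toral subgroups of $G$. There is a positive $f\in RG$, containing the trivial character of $T$, which vanishes on every non-identity component of every $K_i$.*

*Proof.* Products of positive elements containing the trivial character have the same properties. So it suffices to treat one component $gS\neq S$ of one toral group $K$ with identity component $S$.

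Conjugation by $g$ is an automorphism $\theta$ of $S$ of finite order. Let $S_g$ be the identity component of its fixed subgroup. The Lie algebra of $S$ is the sum of the kernel and image of $\theta^{-1}-1$, so
$$S=S_g\cdot\{\theta^{-1}(s)s^{-1}:s\in S\}.$$
As $s(gs')s^{-1}=gs'\,\theta^{-1}(s)s^{-1}$ for $s,s'\in S$, every element of $gS$ is conjugate to an element of $gS_g$.

Some power of $g$ lies in $S_g$. Thus $C=\langle g,S_g\rangle$ is a closed abelian group, and $C/S_g$ is cyclic of some order $n\ge2$. The centralizer of the torus $S_g$ in $G$ is connected, so $C$ lies in a maximal torus of $G$, which after conjugation we take to be $T$.

Extend a faithful character of $C/S_g$ to a character $\zeta$ of $T$. Then $1+\zeta+\dots+\zeta^{n-1}$ vanishes on $gS_g$, and
$$\prod_{w\in W}w(1+\zeta+\dots+\zeta^{n-1})\in RG$$
is as required. ∎

**Lemma 2.2.** *There is an integer $D$ with the following property. For each $i$ and each irreducible representation $\pi$ of $K_i$, there is $v_\pi\in RG$ of dimension $D$ whose restriction to every $K_j$ is an honest representation and whose restriction to $K_i$ contains $\pi$.*

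*Proof.* Take $f$ as in Lemma 2.1 and put $D=|W|\dim f$. For any $\lambda$, the element $v=fm_\lambda$ is positive and vanishes on the non-identity components of each $K_j$. If $S_j$ is the identity component of $K_j$, the multiplicity in $v|_{K_j}$ of an irreducible representation $\sigma$ is therefore
$$\langle v,\sigma\rangle_{K_j}=\frac{1}{[K_j:S_j]}\,\langle v,\sigma\rangle_{S_j}.$$
This integer is nonnegative, because $S_j$ is conjugate into $T$. It is positive as soon as $v$ and $\sigma$ share a weight of $S_j$.

Given $\pi$, conjugate $S_i$ into $T$ and let $\lambda$ extend a weight of $\pi$. Since $f$ contains the trivial character, $\lambda$ occurs in $v$. So $v_\pi=v$ will do. ∎

### 2.2. Double mapping cylinders

Let $G$ act torally on $M$ with cohomogeneity one. Then $M$ is the double mapping cylinder of projections $G/K^-\leftarrow G/H\to G/K^+$ whose fibers $K^\pm/H$ are spheres. The Mayer–Vietoris sequence gives a ring isomorphism [C]
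$$K^0_G(M)\;\cong\; RK^-\times_{RH}RK^+ , \tag{2.1}$$
induced by restriction to the two exceptional or singular orbits. It commutes with Adams operations by naturality.

If both components of an element of (2.1) are honest representations, that element is the class of a $G$-bundle. Indeed, the two representations are isomorphic over $H$, so the induced bundles over the two mapping cylinders can be glued along $G/H$.

For a transitive action $K^0_G(G/H)=RH$, and the following argument applies with $K^-=K^+=H$.

**Proposition 2.3.** *For each $x\in K_G^0(M)$ there is a constant $n(x)$ such that for every $k\ge1$ one can write*
$$\psi^kx=[E_k]-v_k,$$
*where $v_k\in RG$ and $E_k$ is a $G$-bundle of rank at most $n(x)$.*

*Proof.* Write $x=(a_-,a_+)$, and let $b$ bound the absolute values of the characters $a_\pm$. Since $(\psi^ka_\pm)(g)=a_\pm(g^k)$, the same $b$ bounds $\psi^ka_\pm$. Expand $\psi^ka_\pm=\sum_\pi n_\pi\pi$ in irreducible representations of $K^\pm$. By orthogonality,
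$$\sum_\pi|n_\pi|\le\sum_\pi n_\pi^2=\int_{K^\pm}|\psi^ka_\pm|^2\le b^2 .$$

Apply Lemma 2.2 to the pair $K^-,K^+$. Let $v_k$ be the sum of the elements $|n_\pi|v_\pi$ over all constituents $\pi$ of negative multiplicity, for both groups. Both components of $\psi^kx+v_k$ are then honest. So it is the class of a $G$-bundle, whose rank is at most $b+2b^2D$. ∎

For the geometry we need the theorem of Grove and Ziller [GZ1, Thm. E, Rmk. 2.8]: *a closed cohomogeneity-one manifold whose nonprincipal orbits have codimension at most two has an invariant metric of nonnegative curvature.*

A sphere of positive dimension on which a torus acts transitively is a circle, so a toral action of cohomogeneity one satisfies this hypothesis. If $R\to M$ is a $G$-equivariant principal bundle with compact structure group $L$, the action of $G\times L$ on $R$ has the same orbit space and the same codimensions. Hence:

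**(2.2)** *Every $G$-equivariant principal bundle $R$ over $M$ has a $(G\times L)$-invariant metric of nonnegative curvature.*

For transitive actions one uses a normal homogeneous metric instead. By O'Neill's formula, every vector bundle $(R\times V)/L$ then has a complete metric of nonnegative curvature. This deduction is standard [GZ1, AGZ].

*Proof of Theorem 0.3.* Let $\mathcal C$ be the class of bundles underlying $G$-bundles, and let $A\le\widetilde K(M)$ consist of the reductions of classes in the image of $K^0_G(M)$. Elements of $RG$ become integers when the action is forgotten. So Proposition 2.3 verifies the hypothesis of Lemma 1.2, and $|\cdot|$ is bounded on $A$. This proves the complex case.

Let $B\le\widetilde{KO}(M)$ be the analogous real group. It is generated by reductions of real $G$-bundles, and $2B\le\rho A\le B$. Thus $\rho A$ has finite index in $B$, and $|\cdot|$ is bounded on $\rho A$. Lemma 1.3(b) proves the real case. The curvature statement follows from (2.2). ∎

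**Example 2.4.** Suppose $\pi_1G$ is torsion-free. The map $K^0_G(M)\to K^0(M)$ is surjective in each of the following cases:

- $M=G/T$, by Pittie [P];
- $M=G/S$ for a torus $S$ of corank one [GoZ, Thm. 3.6];
- $M$ has cohomogeneity one, $K^\pm$ are maximal tori, and $H$ is a torus, by Carlson's criterion for K-theoretic equivariant formality [C].

Over all of these manifolds, every complex bundle of large rank has nonnegative curvature.

For an arbitrary toral cohomogeneity-one action with an isotropy group of full rank, the forgetful map is rationally surjective [GM, F]. There the conclusion holds for all real bundles of large rank whose reduced classes lie in a certain finite-index subgroup of $\widetilde{KO}(M)$.

## 3. Towers

To iterate the construction, we keep track of principal bundles rather than vector bundles.

**Definition 3.1.** A *curved family* over a closed, connected manifold $M$ is a nonempty class $\mathcal P$ of principal bundles with compact, connected structure groups. We require that it be closed under fiber products and extension of structure group, and that each member have an invariant metric of nonnegative curvature. A real, complex or quaternionic vector bundle is *admissible* if it is associated to a member of $\mathcal P$.

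Admissible bundles and their sphere bundles have complete metrics of nonnegative curvature. The class of admissible bundles is closed under sums, tensor products, exterior powers and change of scalars. In this section $|\cdot|$ refers to this class. The compact, connected Lie groups form a curved family over a point.

Let $Q\in\mathcal P$ have structure group $G$, let $F$ be a toral $G$-manifold of cohomogeneity at most one, and put
$$M'=Q\times_GF\xrightarrow{\ p\ }M.$$
Given $P\in\mathcal P$ and a $G$-equivariant principal bundle $R\to F$ with compact, connected structure group, form
$$P*R=\big((Q\times_MP)\times R\big)/G .$$
This is the fiber product of the principal bundles $p^*P$ and $Q\times_GR$ over $M'$. It has an invariant metric of nonnegative curvature by (2.2) and O'Neill's formula.

The bundles $P*R$ are closed under fiber products. Extending a structure group from $L$ to $L'$ amounts to multiplying by $L'$, with a bi-invariant metric, and dividing by $L$. So the bundles $P*R$ and their extensions form a curved family $\mathcal P'$ over $M'$.

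**Proposition 3.2.** *Suppose $K^1(F)=0$, the group $K^0(F)$ is free abelian, and $K^0_G(F)\to K^0(F)$ is surjective. If $|\cdot|$ is bounded on $\widetilde K(M)$, then it is bounded on $\widetilde K(M')$.*

*Proof.* Let $N$ be a bound on $\widetilde K(M)$. It is also a bound on $p^*\widetilde K(M)$.

The assignment $E\mapsto Q\times_GE$ takes complex $G$-bundles to admissible bundles. It induces a ring map $\alpha\colon K^0_G(F)\to K^0(M')$ which commutes with Adams operations and sends $RG$ into $p^*K^0(M)$. Let $A$ consist of the reductions of elements of its image. By Proposition 2.3,
$$\psi^k\alpha(x)=[Q\times_GE_k]-\alpha(v_k),$$
so the reduction of this class has $|\cdot|\le n(x)+N$. By Lemma 1.2, $|\cdot|$ is bounded on $A$.

Choose $a_1,\dots,a_s\in A$ restricting to a basis of $\widetilde K(F)$. By the Leray–Hirsch theorem, each element of $\widetilde K(M')$ has the form
$$p^*y_0+a+\sum_{i=1}^s(p^*y_i)\,a_i,\qquad y_i\in\widetilde K(M),\quad a\in A .$$
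Lemma 1.3(a) gives $|(p^*y_i)a_i|\le3N\|a_i\|$, which finishes the proof. ∎

**Definition 3.3.** A *toral tower* is a manifold obtained from a point by finitely many steps $(M,\mathcal P)\mapsto(M',\mathcal P')$, with fibers satisfying the hypotheses of Proposition 3.2.

Three fibers will be used.

1. A flag manifold $G/T$ with $\pi_1G$ torsion-free. It qualifies by Pittie's theorem.
2. The sphere $S^4$, with $G=\mathrm{Sp}(1)$ acting through its irreducible embedding in $\mathrm{Sp}(2)$. The action has cohomogeneity one, and the effective isotropy groups are $\mathrm O(2)$, $\mathrm O(2)$ and $(\mathbb Z/2)^2$. The quaternionic Hopf bundle $\xi$ is equivariant, and its reduction generates $\widetilde K(S^4)$.
3. The plane $\mathbb{CP}^2$, with $G=\mathrm{Sp}(1)$ acting through $\mathrm{SO}(3)<\mathrm{SU}(3)$. The action has cohomogeneity one, and the effective isotropy groups are $\mathrm O(2)$, $\mathrm{SO}(2)$ and $\mathbb Z/2$. The tautological bundle $\gamma$ is equivariant and generates the ring $K(\mathbb{CP}^2)$.

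**Theorem 3.4.** *Over a toral tower $M$, every complex bundle of sufficiently large rank is admissible. If all the fibers are of types 2 and 3, so is every real bundle of sufficiently large rank.*

*Proof.* The first statement follows from Proposition 3.2 by induction.

For the second, note that $\rho\widetilde K(M)$ has finite index in $\widetilde{KO}(M)$, and that $|\cdot|$ is bounded on it. By Lemma 1.3(b), we need only show that admissible bundles generate $KO^0(M)$. We prove by induction that they generate both $KO^0(M)$ and $KSp(M)=KO^{-4}(M)$.

Suppose $M'\to M$ has fiber $S^4$. The fiberwise Hopf bundle is admissible and defines a class $\xi\in KO^{-4}(M')$. By Bott periodicity, $1$ and $\xi$ restrict to a basis of $KO^*(S^4)$ over $KO^*(\mathrm{pt})$. So they form a basis of $KO^*(M')$ over $KO^*(M)$. In degrees divisible by four, multiplication by $\xi$ is given by tensor product of bundles, and the inductive step follows.

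Suppose the fiber is $\mathbb{CP}^2$. The fiberwise tautological bundle $\gamma$ is admissible. Consider
$$KO^*(M)\oplus K^*(M)\longrightarrow KO^*(M'),\qquad (a,b)\longmapsto p^*a+\rho\big((\gamma-1)\,p^*b\big).$$
When $M$ is a point this is an isomorphism. Indeed, $\widetilde{KO}{}^*(\mathbb{CP}^2)$ vanishes in odd degrees, and in degree $-2j$ it is infinite cyclic on $\rho(\beta^j(\gamma-1))$, where $\beta$ is the Bott element [Fu]. By induction over the cells of $M$ and the five lemma, the map is always an isomorphism.

In degrees $0$ and $-4$, the map $\rho$ is realification and extension of scalars to the quaternions, respectively. Admissible bundles generate $K^0(M)$ by the first statement, so the inductive step again follows. ∎

*Proof of Theorem 0.1.* Taking $Q$ trivial shows that the manifolds in (a) are toral towers with fibers of types 2 and 3. More generally, pulling back one tower over another shows that products of toral towers are toral towers.

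It remains to check the factors in (b). A flag manifold is a one-step tower, since we may take $G$ simply-connected. The space $\mathbb{CP}^3$ is the $\mathrm{Sp}(1)/\mathrm U(1)$-bundle associated to the Hopf bundle over $S^4$.

A Bott manifold is an iterated projectivization $\mathbb P(\mathbb C\oplus\ell)$, with $\ell$ a line bundle over the preceding stage. Over a toral tower every line bundle $\ell$ is admissible, since it is the determinant of $\ell\oplus\mathbb C^N$, which is admissible for large $N$. So each step is a $\mathrm U(2)/T^2$-bundle of the permitted kind. ∎

*Proof of Corollary 0.2.* (a) Call the compact manifold $Z$. By general position, a homotopy equivalence $M\to Z$ is homotopic to an embedding in the interior. The complement of an open tubular neighborhood is a simply-connected h-cobordism. So the interior of $Z$ is diffeomorphic to the normal bundle of $M$, and Theorem 0.1 applies.

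(b) We use simply-connected surgery [W, KS]. Let $h\colon Z\to M\times S^n$ be a homotopy equivalence, with smooth normal invariant $\nu\in[M\times S^n,\mathrm{G/O}]$.

For large $n$, every element of $[M,\mathrm{G/O}]$ is represented by a bundle $E$ of rank $n+1$ together with a fiber homotopy equivalence $t\colon S(E)\to M\times S^n$. The normal invariant of $t$ is, up to a sign convention, the pullback of that element. Choose $(E,t)$ so that the normal invariants of $t$ and $h$ agree on $M\times\{\mathrm{pt}\}$.

The pair $(M\times S^n,M\times\{\mathrm{pt}\})$ has only odd-dimensional cells, and $\mathrm{G/Top}$ has no homotopy in odd degrees. Thus $t$ and $h$ have the same topological normal invariant, and $Z$ is homeomorphic to $S(E)$. By Theorem 3.4, $E$ is admissible, so $S(E)$ has nonnegative curvature. ∎

## 4. Obstructions

We first show that a nonabelian isotropy group forces a sign condition on the second Chern character.

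*Proof of Theorem 0.4.* If $H$ is a torus, apply Example 2.4. Otherwise, fix any $N$. We find a class in $\widetilde K(G/H)$ not represented by a homogeneous bundle of rank $N$. This suffices, since for $N\ge\dim G/H$ every class is represented by some bundle of rank $N$.

The commutator subgroup $H'$ is semisimple, so it has only finitely many representations of dimension $N$. If $H=H'$ we are done, because $\widetilde K(G/H)$ has rank $\chi(G/H)-1>0$.

Suppose then that $H'$ is nontrivial and the center of $H$ has positive dimension. In the Lie algebra $\mathfrak t$ of a maximal torus of $H$, choose $y\ne0$ tangent to $H'$ and $z\ne0$ tangent to the center. By Borel's theorem, $H^4(G/H;\mathbb R)$ is the space of $W_H$-invariant quadratic forms on $\mathfrak t$, modulo the Killing form $\kappa$ of $G$. So
$$\ell(q)=\frac{q(z)}{|\kappa(z)|}-\frac{q(y)}{|\kappa(y)|}$$
is a well-defined functional on $H^4(G/H;\mathbb R)$. It is nonzero, as one sees by taking for $q$ the square of the weight of a character of $H$ which is nontrivial on $z$. Hence $\ell\circ\operatorname{ch}_2$ is a nonzero homomorphism on $\widetilde K(G/H)$, and so is unbounded below.

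A homogeneous bundle with weights $\mu_1,\dots,\mu_N$ has $\operatorname{ch}_2=\frac12\sum\mu_i^2$. This form is nonnegative at $z$. At $y$ it takes only finitely many values, because these depend only on the restriction of the representation to $H'$. Thus $\ell\circ\operatorname{ch}_2$ is bounded below on homogeneous bundles of rank $N$. ∎

**Remark 4.1.** Even for a toral action, the rank in Theorem 0.3 can be far above the stable range. A homogeneous bundle of rank $N$ over $G/T$ is a sum of line bundles, so its Chern character is a polynomial in $N\operatorname{rk}G$ integers. For these characters to fill a lattice of rank $|W|-1$, one needs $N\ge(|W|-1)/\operatorname{rk}G$.

Finally, we use a Thom class to place the obstruction of Özaydin and Walschap [OW] on the singular set of a simply-connected orbifold.

*Proof of Theorem 0.5.* Let $S^1$ act on $S^3=(\mathbb R\oplus\mathbb C)\cup\{\infty\}$ by rotating $\mathbb C$, and diagonally on $Y=(S^3)^4$. The fixed set of $-1\in S^1$ is a torus $T^4$, and it is fixed pointwise by all of $S^1$.

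Write $t$ for the standard character. The smash product of the four factors is the one-point compactification of the complex representation $2+4t$. Pull its equivariant Thom class back to $Y$, and write the result as $[\eta]-[V]$, with $\eta$ an equivariant bundle and $V$ a representation [Se].

The restriction of this class to $T^4$ is a unit of $RS^1$ times $b\,(1-t)^4$, where $b\in\widetilde K(T^4)$ is pulled back from a generator of $\widetilde K(S^4)$ by a map of degree one. Let $\eta^+$ be the subbundle of $\eta|_{T^4}$ fixed by $-1$. Its reduced class is the sum of the coefficients of the even powers of $t$, namely $\pm8b$. In particular $p_1(\eta^+)\ne0$ rationally.

Now let $S^1$ act on another $S^3\subset\mathbb C^2$ with weights $(1,2)$, and put
$$B=(Y\times S^3)/S^1,\qquad E=(\eta\times S^3)/S^1 .$$
The orbifold $B$ has dimension 14 and nonnegative curvature. Its orbifold fundamental group is trivial, because $Y\times S^3$ is simply-connected and $S^1$ is connected. The only nontrivial isotropy group is $\{\pm1\}$, and the singular set of $E\times\mathbb R^k$ is the manifold $Z=\eta^+\times\mathbb R^k$.

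Suppose $E\times\mathbb R^k$ had a complete orbifold metric of nonnegative curvature. The singular set is closed and totally geodesic, so $Z$ would have such a metric as well. A soul $\Sigma$ of $Z$ is homotopy equivalent to $T^4$, and so is a flat 4-torus.

By the splitting theorem, the universal cover $\mathbb R^4$ of $\Sigma$ splits off isometrically from the universal cover of $Z$. Thus $TZ|_\Sigma$ is flat, and $p_1(TZ)=0$ rationally. But $p_1(TZ)$ is the pullback of $p_1(\eta^+)\neq0$, a contradiction. ∎

## References

[AGZ] M. Amann, D. González-Álvaro, M. Zibrowius, *Vector bundles of non-negative curvature over cohomogeneity one manifolds*, arXiv:1910.05248.

[BK] I. Belegradek, V. Kapovitch, *Topological obstructions to nonnegative curvature*, Math. Ann. 320 (2001).

[C] J. D. Carlson, *The K-theory of cohomogeneity-one actions*, arXiv:1805.00502.

[CG] J. Cheeger, D. Gromoll, *On the structure of complete manifolds of nonnegative curvature*, Ann. of Math. 96 (1972).

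[F] C.-K. Fok, *Equivariant formality in K-theory*, New York J. Math. 25 (2019).

[Fu] M. Fujii, *$K_O$-groups of projective spaces*, Osaka J. Math. 4 (1967).

[GM] O. Goertsches, A.-L. Mare, *Equivariant cohomology of cohomogeneity one actions*, Topology Appl. 167 (2014).

[Go] D. González-Álvaro, *Nonnegative curvature on stable bundles over compact rank one symmetric spaces*, Adv. Math. 307 (2017).

[GoZ] D. González-Álvaro, M. Zibrowius, *The stable converse soul question for positively curved homogeneous spaces*, J. Differential Geom. 119 (2021).

[GZ1] K. Grove, W. Ziller, *Curvature and symmetry of Milnor spheres*, Ann. of Math. 152 (2000).

[GZ2] K. Grove, W. Ziller, *Lifting group actions and nonnegative curvature*, Trans. Amer. Math. Soc. 363 (2011).

[KS] R. Kirby, L. Siebenmann, *Foundational essays on topological manifolds, smoothings, and triangulations*, Princeton, 1977.

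[OW] M. Özaydin, G. Walschap, *Vector bundles with no soul*, Proc. Amer. Math. Soc. 120 (1994).

[P] H. Pittie, *Homogeneous vector bundles on homogeneous spaces*, Topology 11 (1972).

[R] A. Rigas, *Geodesic spheres as generators of the homotopy groups of O, BO*, J. Differential Geom. 13 (1978).

[Se] G. Segal, *Equivariant K-theory*, Publ. Math. IHÉS 34 (1968).

[Sh] W. Shen, *Nonnegative curvature on vector bundles over $\mathbb{CP}^3$ and its blow-up*, arXiv:2609.06659.

[Sz] D. R. Szabó, *Special p-groups acting on compact manifolds*, preprint, 2019.

[W] C. T. C. Wall, *Surgery on compact manifolds*, 2nd ed., Amer. Math. Soc., 1999.
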